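\documentclass[12pt,oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\rd{\mathrm d}
\def\sh{\operatorname{sh}}
\def\sht{\operatorname{sh}_{\mathrm{top}}}
\def\shm{\operatorname{sh}_{\mathrm{meas}}}
\def\htop{h_{\mathrm{top}}}
\def\hfib{h_{\mathrm{fib}}}

\title{The variational principle for the geometric entropy\\ of smooth group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Z^k$, $k\ge2$, act by $C^\infty$ diffeomorphisms on a closed manifold of dimension $d$. We compare the geometric entropy of Ghys, Langevin and Walczak with the supremum of the Katok--Thouvenot slow entropies of the invariant measures. We prove that the first is at most $\min\{d/2,\,4d^{1-1/k}\}$ times the second, so the variational principle holds on surfaces. It fails in general, already for an ergodic, volume preserving, real-analytic action in dimension five, and the order $d^{1-1/k}$ is optimal. Moreover, the principle holds up to a constant for every group of polynomial growth. Our examples also disprove the local variational principle conjectured by Bi\'s, Dikranjan, Giordano Bruno and Stoyanov.

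The main new tool is a reduction theorem, valid for every finitely generated group: up to an arbitrarily small exponential error, the orbit complexity of a ball is controlled by unions of $d$ paths. It rests on a form of Yomdin theory whose constants do not depend on the number of maps. The examples are skew products, which we analyze through their drift and the thermodynamic formalism.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sect:intro}

The topological entropy of a homeomorphism of a compact metric space is the supremum of the entropies of its invariant measures. The same is true for $\Z^k$-actions, but for smooth actions of rank $k\ge2$ both sides vanish. One obtains nontrivial invariants by normalizing by the radius of a ball in the group instead of its cardinality. This gives the geometric entropy of Ghys, Langevin and Walczak \cite{GLW88} on the topological side, and the slow entropy of Katok and Thouvenot \cite{KT97} on the measurable side. The problem of recovering geometric entropy from measures goes back to \cite{GLW88}; see also \cite{Wal04,Bis13,BDGS21}. In this paper we solve it for smooth abelian actions and their invariant measures. The variational principle is false, but it holds up to a factor bounded in terms of the dimension, and we find the order of that factor.

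Let $G$ be a group with a finite symmetric generating set $S\ni e$, and let $\alpha$ be an action of $G$ on a closed manifold $M$ with distance $\varrho$. We write $gx$ for $\alpha^g(x)$. For a finite nonempty set $A\subset G$, put
\[
\varrho_A(x,y)=\max_{g\in A}\varrho(gx,gy).
\]
Let $N(Z,A,\epsilon)$ be the least number of sets of $\varrho_A$-diameter at most $\epsilon$ that cover $Z\subset M$, and let $N(A,\epsilon)=N(M,A,\epsilon)$. The balls of $G$ are the sets $B_n=S^n$. In statements about $G=\Z^k$ we fix instead an arbitrary norm on $\R^k$ and take $B_n=\{t\in\Z^k:\|t\|\le n\}$. The $\ell^1$ norm gives the balls of the standard generators. Define
\[
\sh(\alpha,Z)=\lim_{\epsilon\to0}\varlimsup_{n\to\infty}\frac1n\log N(Z,B_n,\epsilon),
\qquad \sht(\alpha)=\sh(\alpha,M).
\]
The number $\sht(\alpha)$ is the \emph{geometric entropy}, or topological slow entropy. The \emph{slow entropy} of a Borel probability measure $\mu$ is
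\[
\sh_\mu(\alpha)=\lim_{\epsilon,\delta\to0}\varlimsup_{n\to\infty}\frac1n\log
\min_{\mu(Z)\ge1-\delta}N(Z,B_n,\epsilon).
\]
Let $\shm(\alpha)$ be the supremum of $\sh_\mu(\alpha)$ over the invariant probability measures. Clearly $\shm(\alpha)\le\sht(\alpha)$, and the \emph{variational principle} is the assertion of equality. For the $\Z$-action generated by $f$, both sides equal $2\htop(f)$ by Katok's entropy formula \cite{Kat80}.

\subsection{Main theorems}

\begin{theorem}[Variational inequality]\label{thm:main}
Let $\alpha$ be a $C^\infty$ action of $\Z^k$, $k\ge2$, on a closed manifold of dimension $d$. For every norm on $\R^k$,
\begin{equation}\label{eq:main}
\shm(\alpha)\le\sht(\alpha)\le\min\Bigl\{\frac d2,\ 4d^{1-1/k}\Bigr\}\,\shm(\alpha).
\end{equation}
In particular, the variational principle holds when $d\le2$.
\end{theorem}

The factor in \eqref{eq:main} cannot be removed, even for conservative actions.

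\begin{theorem}[Failure of the variational principle]\label{thm:failure}
For every $k\ge2$ and every norm on $\R^k$, there is a faithful real-analytic action $\alpha$ of $\Z^k$ on a closed $5$-manifold, preserving an ergodic volume, such that $\shm(\alpha)<\sht(\alpha)$.
\end{theorem}

The next result shows that the order of the factor is correct, and that measures which are not invariant do not help. Define the upper local entropy of a measure $\mu$ by
\[
\overline{\sh}_\mu(\alpha,x)=\lim_{\epsilon\to0}\varlimsup_{n\to\infty}
-\frac1n\log\mu\{y:\varrho_{B_n}(x,y)\le\epsilon\}.
\]
Let $\Omega$ be the nonwandering set, that is, the set of points all of whose neighborhoods $U$ satisfy $gU\cap U\ne\varnothing$ for some $g\ne e$.

\begin{theorem}[Sharpness]\label{thm:sharp}
For every $k\ge2$, every norm on $\R^k$ and every $d\ge2k+6$, there is a real-analytic action $\alpha$ of $\Z^k$ on a closed $d$-manifold such that
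\[
\sht(\alpha)\ge\frac1{48}\,d^{1-1/k},\qquad \sh(\alpha,\Omega)\le2,
\]
and every Borel probability measure $\mu$ satisfies $\sh_\mu(\alpha)\le2$ and $\overline{\sh}_\mu(\alpha,x)\le2$ for $\mu$-almost every $x$.
\end{theorem}

\begin{remark}
For $d\ge2k+6$, the best constant in \eqref{eq:main} therefore lies between $d^{1-1/k}/96$ and $4d^{1-1/k}$. We do not know whether the variational principle holds in dimensions $3$ and $4$.
\end{remark}

It is conjectured in \cite{BDGS21} that $\sht(\alpha)$, called receptive entropy there, is the supremum of the lower local entropies of all Borel probability measures. Theorem \ref{thm:sharp} with $d$ large disproves this conjecture. It also shows that geometric entropy need not be carried by the nonwandering set, in contrast with Jorquera's theorem for $C^2$ actions on the circle \cite{Jor09}.

\subsection{Nonabelian groups}

\begin{theorem}[Polynomial growth]\label{thm:poly}
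Let $G$ have polynomial growth. There is a constant $C=C(G,S)$ such that every $C^\infty$ action $\alpha$ of $G$ on a closed $d$-manifold satisfies
\[
\shm(\alpha)\le\sht(\alpha)\le Cd\,\shm(\alpha).
\]
Moreover, $\sht(\alpha)>0$ if and only if some element of $G$ has positive topological entropy.
\end{theorem}

The proofs of Theorems \ref{thm:main} and \ref{thm:poly} use only ergodic measures. Amenability cannot replace polynomial growth. Indeed, the group generated by $x\mapsto2x$ and $x\mapsto x+1$ on the projective line preserves only the Dirac mass at $\infty$, while its words of length at most $2n$ separate the $2^n$ points $j2^{-n}$, $0\le j<2^n$.

For an arbitrary group we use the skew product
\[
F(\omega,x)=(\vartheta\omega,\omega_0x)
\]
on $S^\Z\times M$, where $\vartheta$ is the shift. Write $\pi(\omega,x)=\omega$ and
\[
\hfib(\alpha)=\sup_\zeta\bigl\{h_\zeta(F)-h_{\pi_*\zeta}(\vartheta)\bigr\},
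\qquad \operatorname{gr}(G,S)=\lim_{n\to\infty}\frac1n\log\#S^n,
\]
where $\zeta$ ranges over the $F$-invariant probability measures.

\begin{theorem}[Fiber entropy]\label{thm:fiber}
Every $C^\infty$ action of a finitely generated group on a closed $d$-manifold satisfies
\[
2\hfib(\alpha)\le\sht(\alpha)\le d\bigl(\hfib(\alpha)+\operatorname{gr}(G,S)\bigr).
\]
In particular, $\sht(\alpha)=2\hfib(\alpha)$ for actions of groups of subexponential growth on surfaces.
\end{theorem}

\subsection{The reduction theorem}

All the upper bounds above come from one statement.

\begin{definition}
A {\bf path} of length $n$ is a sequence $g_0,\dots,g_n$ in $G$ with $g_{j+1}g_j^{-1}\in S$. A set $A\ni e$ has {\bf depth} at most $n$ if each of its elements is the end of a path of length $n$ that starts at $e$ and stays in $A$.
\end{definition}

\begin{theorem}[Reduction to $d$ elements]\label{thm:reduction}
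Let $G$ act by $C^\infty$ diffeomorphisms on a closed $d$-manifold. For every $\eta>0$ there is $\epsilon_0>0$, and then for every $\epsilon>0$ there is $C>0$, with the following property. Let $A\subset G$ have depth at most $n$. For each $\mathbf g=(g_1,\dots,g_d)\in A^d$, let $T(\mathbf g)\subset G$ be any set of depth at most $n$ containing $g_1,\dots,g_d$. Then
\begin{equation}\label{eq:reduction}
N(A,\epsilon)\le Ce^{\eta n}\sum_{\mathbf g\in A^d}N\bigl(T(\mathbf g),\epsilon_0\bigr).
\end{equation}
\end{theorem}

At the level of derivatives this is linear algebra: at each point, $d$ of the maps $Dg$, $g\in A$, dominate all the others. Yomdin theory turns this pointwise fact into a covering estimate. In $\Z^k$, any $d$ points of $B_n$ lie on a tree of length $O(d^{1-1/k}n)$, which explains the exponent in \eqref{eq:main}.

\subsection{Relation to previous work}

Slow entropy was computed for Cartan actions by Katok, Katok and Rodriguez Hertz \cite{KKRH14}. Dong and Qiao \cite{DQa} proved a formula of Ledrappier--Young type for hyperbolic and for absolutely continuous measures. They also showed that, for smooth abelian actions, the definition used here agrees with the one by Hamming balls. Partial variational principles in terms of local entropies are due to Bi\'s \cite{Bis13} and to the authors of \cite{BDGS21}. Bi\'s, Carvalho and Varandas \cite{BCV26} recently obtained a variational principle for a different invariant, defined by a Carath\'eodory--Pesin construction. For a single map at subexponential scales, the variational principle is known to fail; see \cite{CV26} for examples of $[T,T^{-1}]$ type. We work at the exponential scale, where it holds in rank one.

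Our reparametrization argument follows Yomdin \cite{Yom87} and Gromov \cite{Gro87}, whose theory was applied to entropy by Newhouse \cite{New89} and Buzzi \cite{Buz97}. Burguet \cite{Bur12} reparametrized sets defined by conditions on the derivative. What we add is uniformity in the number of maps, and the reduction to $d$ of them. The passage from one element of an abelian action to a measure invariant under the whole action is that of Hu \cite{Hu93}.

We also use two ideas from the study of skew products. The first is that Yomdin theory at exponentially small scales makes entropy insensitive to small deviations of a path in the group. This is how Dong and Qiao \cite{DQb} prove their cone property, and we adapt it to nilpotent groups in Lemma \ref{lem:subadd}. The second is to express fiber entropy through the drift of the cocycle and to maximize it by means of pressure, as in Marcus and Newhouse \cite{MN79} and in \cite{DQb}. We use it to prove Theorem \ref{thm:failure}.

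\paragraph{Organization of the paper.}
Section \ref{sect:yomdin} proves the reduction theorem. Section \ref{sect:paths} estimates entropy along paths and proves Theorem \ref{thm:fiber}. Sections \ref{sect:abelian} and \ref{sect:poly} establish the variational inequalities for abelian groups and for groups of polynomial growth. Section \ref{sect:examples} constructs the examples.

\section{Yomdin theory for group actions}\label{sect:yomdin}

The goal of this section is Theorem \ref{thm:reduction}. In Sections \ref{sect:yomdin}--\ref{sect:poly} all actions are $C^\infty$. We embed $M$ in some $\R^D$, give every $\R^m$ the maximum norm $|\cdot|$, and take $\varrho(x,y)=|x-y|$. This choice of distance affects none of the statements.

\subsection{Reparametrization in a normed space}

Let $Q=(0,1)^d$. For a $C^r$ map $\Phi$ from $Q$ to a normed space, put
\[
\|\Phi\|_r=\max_{1\le j\le r}\ \sup_{u\in Q}\|D^j\Phi(u)\|.
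\]
A \textbf{reparametrization} is a $C^r$ map $\psi\colon Q\to Q$ with $\|D\psi\|\le1$. A family of maps \textbf{covers} a set if their images do. For $0<\lambda\le1$, the cube $Q$ is covered by at most $(2/\lambda)^d$ reparametrizations of the form $u\mapsto a+\lambda u$. Composing with them multiplies $j$-th derivatives by $\lambda^j$. We call this \textbf{subdividing at scale} $\lambda$.

We need the algebraic lemma for the graph of a polynomial map. Charts of dimension less than $d$ are regarded as maps on $Q$ by ignoring some coordinates.

\begin{lemma}[Yomdin--Gromov \cite{Gro87,Bur08,BN21}]\label{lem:algebraic}
Given $d,m,r$, there is $C$ such that, for every polynomial map $P\colon\R^d\to\R^m$ of degree at most $r$, the set $\{u\in Q:|P(u)|\le1\}$ is the union of the images of at most $C$ maps $\psi\colon Q\to Q$ of class $C^r$ with $\|\psi\|_r\le1$ and $\|P\circ\psi\|_r\le1$.
\end{lemma}

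The constant in the next lemma does not depend on the target space.

\begin{lemma}\label{lem:onestep}
For $r\ge2$ there is $C_0=C_0(d,r)$ with the following property. Let $E$ be a finite-dimensional normed space, let $L\ge1$, and let $\Phi\colon Q\to E$ satisfy $\|\Phi\|_r\le L$. Suppose that $Z\subset Q$ satisfies one of the conditions
\begin{enumerate}[(a)]
\item $\Phi(Z)$ has diameter at most $1$;
\item $\|D\Phi(u)\|\le1$ for every $u\in Z$.
\end{enumerate}
Then $Z$ is covered by at most $C_0L^{d/r}$ reparametrizations $\psi$ with $\|\Phi\circ\psi\|_r\le1$.
\end{lemma}

\begin{proof}
Subdividing at scale $L^{-1/r}$ preserves (a) and (b). So we may assume that $\|D^r\Phi\|\le1$, and we must bound the number of reparametrizations in terms of $d$ and $r$. Let $P$ be the Taylor polynomial of degree $r-1$ of $\Phi$ at the center of $Q$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
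\|D^j(\Phi-P)\|\le1\quad\text{on }Q,\qquad0\le j\le r.
\end{equation}
The coefficients of $P$ span a subspace $E'\subset E$ of dimension $m\le\binom{d+r}{d}$. An Auerbach basis identifies $E'$ with $\R^m$ in such a way that $|v|\le\|v\|\le m|v|$.

In case (a), fix $u_0\in Z$ and put $\widetilde P=(P-P(u_0))/3$, with values in $\R^m$. In case (b), put $\widetilde P=\frac12(\partial_1P,\dots,\partial_dP)$, with values in $\R^{md}$. In both cases $|\widetilde P|\le1$ on $Z$, by \eqref{eq:taylor}. Lemma \ref{lem:algebraic} covers $Z$ by a bounded number of maps $\psi$ with
\[
\|\psi\|_r\le1,\qquad|\widetilde P\circ\psi|\le1,\qquad\|\widetilde P\circ\psi\|_r\le1.
\]
It follows that $\|P\circ\psi\|_r$ is bounded in terms of $d$ and $r$. This is immediate in case (a). In case (b), apply the Leibniz rule to
\[
\partial_i(P\circ\psi)=\sum_{l=1}^d\bigl((\partial_lP)\circ\psi\bigr)\,\partial_i\psi_l.
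\]
The chain rule and \eqref{eq:taylor} give a similar bound for $\|(\Phi-P)\circ\psi\|_r$. A last subdivision, at a scale depending only on $d$ and $r$, completes the proof.
\end{proof}

\subsection{Simultaneous reparametrization}

We now iterate Lemma \ref{lem:onestep} along all paths in a set at once.

\begin{proposition}\label{prop:reparam}
For every $\eta>0$ there are $r\ge2$, $\epsilon_0\in(0,1]$ and $C_1$ with the following property. Let $A\subset G$ have depth at most $n$, and let $\sigma\colon Q\to M$ satisfy $\|\sigma\|_r\le\epsilon_0$. Suppose that $Z\subset Q$ satisfies one of the conditions
\begin{enumerate}[(a)]
\item $\sigma(Z)$ has $\varrho_A$-diameter at most $\epsilon_0$;
\item $\|D(g\circ\sigma)(u)\|\le\epsilon_0$ for all $u\in Z$ and $g\in A$.
\end{enumerate}
Then $Z$ is covered by at most $C_1e^{\eta n}$ reparametrizations $\psi$ such that $\|g\circ\sigma\circ\psi\|_r\le\epsilon_0$ for all $g\in A$.
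\end{proposition}

\begin{proof}
Extend each $s\in S$ to a compactly supported smooth map $\R^D\to\R^D$, and let $\Lambda\ge1$ bound the first derivatives of these extensions. Choose $r\ge2$ with $\Lambda^{d/r}<e^\eta$, and then an integer $p\ge1$ with
\[
C_0(2\Lambda^p)^{d/r}\le e^{\eta p}.
\]
There are finitely many compositions $f$ of $p$ extensions. In the chain rule for $D^j(f\circ\gamma)$, every term other than $Df\cdot D^j\gamma$ contains at least two derivatives of $\gamma$ as factors. Hence there is $K\ge1$ such that $\|f\circ\gamma\|_r\le\Lambda^p\|\gamma\|_r+K\|\gamma\|_r^2$ whenever $\|\gamma\|_r\le1$. With $\epsilon_0=1/K$, we obtain
\begin{equation}\label{eq:pstep}
\|\gamma\|_r\le\epsilon_0\quad\Longrightarrow\quad\|f\circ\gamma\|_r\le2\Lambda^p\epsilon_0.
\end{equation}

Let $A_i$ be the set of ends of paths of length $ip$ in $A$ that start at $e$. Then $A_0=\{e\}$, $A_{i+1}\subset S^pA_i$, and $A_i=A$ once $ip\ge n$. We claim that $Z$ is covered by at most $e^{\eta pi}$ reparametrizations $\psi$ with $\|g\circ\sigma\circ\psi\|_r\le\epsilon_0$ for all $g\in A_i$.

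For $i=0$ take the identity. Given $\psi$ at stage $i$, consider
\[
\Phi=\epsilon_0^{-1}\,(g\circ\sigma\circ\psi)_{g\in A_{i+1}}\colon Q\longrightarrow(\R^D)^{A_{i+1}},
\]
where the target has the maximum norm. By \eqref{eq:pstep}, $\|\Phi\|_r\le2\Lambda^p$. The set $\psi^{-1}(Z)$ satisfies condition (a) or (b) of Lemma \ref{lem:onestep}; for (b) we use $\|D\psi\|\le1$. That lemma covers it by at most $e^{\eta p}$ reparametrizations $\psi'$, and the maps $\psi\circ\psi'$ prove the claim at stage $i+1$. The proposition follows with $C_1=e^{\eta p}$.
\end{proof}

The manifold $M$ is covered by finitely many maps $\sigma\colon Q\to M$ with $\|\sigma\|_r\le\epsilon_0$. Applying case (a) to each of them gives the following.

\begin{corollary}\label{cor:charts}
Let $\eta,r,\epsilon_0$ be as in Proposition \ref{prop:reparam}. There is $C_2$ such that, if $T\subset G$ has depth at most $n$, every set of $\varrho_T$-diameter at most $\epsilon_0$ is covered by at most $C_2e^{\eta n}$ maps $\sigma\colon Q\to M$ with $\|g\circ\sigma\|_r\le\epsilon_0$ for all $g\in T$.
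\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
For $\mathbf g\in A^d$, let $M_{\mathbf g}$ be the set of $x\in M$ such that
\begin{equation}\label{eq:dominate}
|Dg(x)v|\le d\max_{1\le i\le d}|Dg_i(x)v|\qquad\text{for all }g\in A,\ v\in T_xM.
\end{equation}
These sets cover $M$. Indeed, the coordinates of the maps $Dg(x)\colon T_xM\to\R^D$, $g\in A$, form a finite family of covectors spanning $T_x^*M$. Choose $d$ of them whose determinant has the largest absolute value. By Cramer's rule, every member of the family is a combination of these $d$ with coefficients in $[-1,1]$. This gives \eqref{eq:dominate}.

Take $r$ and $\epsilon_0$ from Proposition \ref{prop:reparam} with $\eta/2$ in place of $\eta$. Fix $\mathbf g$ and write $T=T(\mathbf g)$. Cover $M$ by $N(T,\epsilon_0)$ sets of $\varrho_T$-diameter at most $\epsilon_0$, apply Corollary \ref{cor:charts} to each, and subdivide at scale $1/d$. This covers $M$ by at most $(2d)^dC_2e^{\eta n/2}N(T,\epsilon_0)$ maps $\sigma$ with
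\[
\|g\circ\sigma\|_r\le\epsilon_0/d\qquad\text{for }g\in\{e,g_1,\dots,g_d\}.
\]
By \eqref{eq:dominate}, the set $Z=\sigma^{-1}(M_{\mathbf g})$ satisfies condition (b) of Proposition \ref{prop:reparam} for the whole of $A$. So $Z$ is covered by at most $C_1e^{\eta n/2}$ reparametrizations $\psi$ with $\|D(g\circ\sigma\circ\psi)\|\le1$ on $Q$ for every $g\in A$. After subdividing at scale $\min\{1,\epsilon\}$, the images of the maps $\sigma\circ\psi$ have $\varrho_A$-diameter at most $\epsilon$. Therefore
\[
N(M_{\mathbf g},A,\epsilon)\le Ce^{\eta n}N(T(\mathbf g),\epsilon_0),
\]
where $C$ depends only on the action, $\eta$ and $\epsilon$. Summing over $\mathbf g$ proves \eqref{eq:reduction}.
\end{proof}

\section{Entropy along paths}\label{sect:paths}

In this section we relate the covering numbers of paths to classical entropies and prove Theorem \ref{thm:fiber}. We identify a path with the set of its elements; a right translate of a path is again a path. Since $\varrho_{Ag}(x,y)=\varrho_A(gx,gy)$, we have
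\begin{equation}\label{eq:basic}
N(Ag,\epsilon)=N(A,\epsilon),\qquad N(A\cup A',\epsilon)\le N(A,\epsilon)\,N(A',\epsilon).
\end{equation}

\subsection{Cyclic subgroups}

For $u\in G$, let $|u|_S$ be its word length, and fix a path $\gamma_u$ of that length from $e$ to $u$. For an integer $a\ge0$, the set
\[
\Gamma(u,a)=\{e\}\cup\bigcup_{0\le j<a}\gamma_uu^j
\]
is a path of length $a|u|_S$ from $e$ to $u^a$. For $a\ge1$, the distance $\varrho_{\Gamma(u,a)}$ is the $a$-th Bowen distance of the map $u$ built from $\varrho_{\gamma_u}$. Topological entropy does not depend on the distance. So for all $\epsilon,\eta>0$ there is $C=C(u,\epsilon,\eta)$ such that
\begin{equation}\label{eq:cyclic}
\log N(\Gamma(u,a),\epsilon)\le a\bigl(\htop(u)+\eta\bigr)+C\qquad\text{for all }a\ge0.
\end{equation}

For lower bounds we use two classical results.

\begin{theorem}[Newhouse \cite{New89}]\label{thm:newhouse}
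If $f$ is a $C^\infty$ diffeomorphism of a closed manifold, then $\mu\mapsto h_\mu(f)$ is upper semicontinuous on the $f$-invariant probability measures. In particular, $f$ has a measure of maximal entropy.
\end{theorem}

\begin{theorem}[Brin--Katok \cite{BK83}]\label{thm:BK}
Let $\mu$ be an $f$-invariant probability measure of finite entropy, and let $B_f(x,n,\epsilon)=\{y:\varrho(f^jx,f^jy)\le\epsilon\text{ for }0\le j<n\}$. Then
\[
h_\mu(f)=\int\lim_{\epsilon\to0}\varliminf_{n\to\infty}-\frac1n\log\mu\bigl(B_f(x,n,\epsilon)\bigr)\,\rd\mu(x).
\]
\end{theorem}

\begin{lemma}\label{lem:lower}
Let $u\in G$ and $L>0$ be such that $u^j\in B_n$ whenever $|j|L\le n$. For every $G$-invariant probability measure $\nu$ there is an ergodic one, $\mu$, with $\sh_\mu(\alpha)\ge2h_\nu(u)/L$.
\end{lemma}

\begin{proof}
The function $\mu\mapsto h_\mu(u)$ is affine and upper semicontinuous on the compact convex set of $G$-invariant measures. It attains its maximum at an extreme point $\mu$, which is ergodic.

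Let $h<h_\mu(u)$. By Theorem \ref{thm:BK}, there are $\epsilon>0$, $m_0$ and a set $X$ with $\mu(X)>0$ such that $\mu(B_u(x,m,\epsilon))\le e^{-mh}$ for $x\in X$ and $m\ge m_0$. Let $n$ be large and put $q=\lfloor n/L\rfloor$. If $U$ has $\varrho_{B_n}$-diameter at most $\epsilon$ and meets $u^qX$, then $u^{-q}U$ lies in a ball $B_u(x,2q,\epsilon)$ with $x\in X$. So at least $\frac12\mu(X)e^{2qh}$ sets of $\varrho_{B_n}$-diameter at most $\epsilon$ are needed to cover a set of measure at least $1-\frac12\mu(X)$. Thus $\sh_\mu(\alpha)\ge2h/L$.
\end{proof}

\subsection{Fiber entropy}

For $\omega\in S^\Z$, let $g_j(\omega)=\omega_{j-1}\cdots\omega_0$, with $g_0(\omega)=e$, and put
\[
A_n(\omega)=\{g_j(\omega):0\le j\le n\},\qquad a_n^\epsilon(\omega)=\log N(A_n(\omega),\epsilon).
\]
The functions $a_n^\epsilon$ are continuous, and $a^\epsilon_{n+m}\le a^\epsilon_n+a^\epsilon_m\circ\vartheta^n$ by \eqref{eq:basic}. So the limit
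\[
b(\epsilon)=\lim_{n\to\infty}\frac1n\max_\omega a_n^\epsilon(\omega)
\]
exists.

\begin{lemma}\label{lem:fiber}
We have $\hfib(\alpha)=\sup_{\epsilon>0}b(\epsilon)$.
\end{lemma}

\begin{proof}
The relative variational principle \cite{LW77} states that, for every $\vartheta$-invariant measure $\nu$,
\[
\sup_{\pi_*\zeta=\nu}h_\zeta(F)-h_\nu(\vartheta)
=\int\lim_{\epsilon\to0}\varlimsup_{n\to\infty}\frac1na_n^\epsilon\,\rd\nu.
\]
By monotone convergence and Kingman's theorem, the right side equals $\sup_\epsilon\lim_n\frac1n\int a_n^\epsilon\,\rd\nu$. The semi-uniform subadditive ergodic theorem \cite{Sch98,SS00} states that $\sup_\nu\lim_n\frac1n\int a_n\,\rd\nu=\lim_n\frac1n\max a_n$ for every continuous subadditive sequence $a_n$. It remains to take the supremum over $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Since $A_{2n}(\omega)g_n(\omega)^{-1}\subset S^n$, we have $a_{2n}^\epsilon\le\log N(S^n,\epsilon)$. With Lemma \ref{lem:fiber}, this gives the first inequality.

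For the second, apply Theorem \ref{thm:reduction} to $A=S^n$, taking for $T(\mathbf g)$ a union of $d$ paths of length $n$ from $e$ to $g_1,\dots,g_d$. By \eqref{eq:basic},
\[
\log N(S^n,\epsilon)\le\log C+\eta n+d\log\#S^n+d\max_\omega a_n^{\epsilon_0}(\omega).
\]
Hence $\sht(\alpha)\le\eta+d\operatorname{gr}(G,S)+d\,\hfib(\alpha)$ for every $\eta>0$.
\end{proof}

\section{The variational inequality for abelian actions}\label{sect:abelian}

This section proves Theorem \ref{thm:main} by comparing both entropies with
\[
H=\sup_{t\in\Z^k\setminus\{0\}}\frac{\htop(\alpha^t)}{\|t\|}.
\]
This number is finite, because the Lipschitz constant of $\alpha^t$ grows at most exponentially in $\|t\|$. We write $\Z^k$ additively.

\subsection{Short trees in a ball}

Choose $r_0>0$ such that every point of $\R^k$ is within distance $r_0$ of $\Z^k$, and let $S=\{t\in\Z^k:\|t\|\le2r_0+1\}$.

\begin{lemma}\label{lem:depth}
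The set $S$ generates $\Z^k$, and $B_n$ has depth at most $n$ for every $n\ge1$.
\end{lemma}

\begin{proof}
If $t\notin S$, choose a lattice point $t'$ within $r_0$ of $t-(r_0+1)t/\|t\|$. Then $t-t'\in S$ and $\|t'\|\le\|t\|-1$. Starting in $B_n$, we reach $S$ after at most $n-1$ such steps, and then $0$ in one more step.
\end{proof}

The next estimate is classical; compare \cite{Few55}.

\begin{lemma}\label{lem:tree}
Let $L=\min\{d,8d^{1-1/k}\}$. For $t_1,\dots,t_d\in B_n$, there is a tree with vertex set $\{0,t_1,\dots,t_d\}$ whose edges have total length at most $Ln$ in the norm $\|\cdot\|$.
\end{lemma}

\begin{proof}
Joining each $t_i$ to $0$ gives length at most $dn$. For the other bound, let $s\le2n$ be the least distance among $j\ge2$ distinct points of $B_n$. The open balls of radius $s/2$ around them are disjoint and lie in the ball of radius $2n$, so $s\le4nj^{-1/k}$. Join a closest pair, discard one of its two points, and repeat. The resulting tree has length at most
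\[
4n\sum_{j=2}^{d+1}j^{-1/k}\le4n\int_0^dx^{-1/k}\,\rd x\le8nd^{1-1/k}.\qedhere
\]
\end{proof}

\subsection{Comparison with the entropy of single elements}

\begin{proposition}\label{prop:upper}
With $L$ as in Lemma \ref{lem:tree}, we have $\sht(\alpha)\le LH$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_k$ be the standard basis. Fix $c\ge1$ such that $|w|_S\le c\|w\|$ and $\sum_i|w_i|\|e_i\|\le c\|w\|$ for all $w\in\Z^k$. Given $\eta\in(0,1)$, let $\epsilon_0$ be as in Theorem \ref{thm:reduction}. Choose a finite set $V\subset\Z^k\setminus\{0\}$ containing $\pm e_1,\dots,\pm e_k$, such that the vectors $u/\|u\|$, $u\in V$, are $\eta$-dense in the unit sphere. Below, $O(1)$ may depend on the action and on $\eta$, but not on $n$ or on the points involved.

Let $v\in\Z^k\setminus\{0\}$. Choose $u_0\in V$ with $u_0/\|u_0\|$ within $\eta$ of $v/\|v\|$, and put $a_0=\lfloor\|v\|/\|u_0\|\rfloor$. Then $\|v-a_0u_0\|\le\eta\|v\|+O(1)$. Expanding this remainder in the standard basis, we get
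\[
v=\sum_{j=0}^ka_ju_j,\qquad\sum_{j=0}^ka_j\|u_j\|\le(1+c\eta)\|v\|+O(1),
\]
with $u_j\in V$ and integers $a_j\ge0$. Concatenate translates of the paths $\Gamma(u_j,a_j)$ to obtain a path $\Gamma_v$ from $0$ to $v$. Its length is at most $c(1+c)\|v\|+O(1)$. By \eqref{eq:basic} and \eqref{eq:cyclic},
\[
\log N(\Gamma_v,\epsilon_0)\le(H+\eta)(1+c\eta)\|v\|+O(1).
\]

For $\mathbf t\in B_n^d$, take the tree of Lemma \ref{lem:tree} and replace each edge by a translate of the corresponding path $\Gamma_v$. Call the union $T(\mathbf t)$, with $T(\mathbf t)=\{0\}$ if there are no edges. Then
\[
\log N(T(\mathbf t),\epsilon_0)\le(H+\eta)(1+c\eta)Ln+O(1).
\]
For large $n$, both $T(\mathbf t)$ and $B_n$ have depth at most $c'n$, where $c'=\lceil c(1+c)L\rceil+1$ does not depend on $\eta$. Since $\#B_n$ grows polynomially, Theorem \ref{thm:reduction} gives
\[
\sht(\alpha)\le c'\eta+(H+\eta)(1+c\eta)L.
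\]
Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\ne0$. By Theorem \ref{thm:newhouse}, the measures of maximal entropy of $\alpha^t$ form a nonempty compact convex set. The action preserves this set, so by the Markov--Kakutani theorem it contains an $\alpha$-invariant measure. Lemma \ref{lem:lower} now gives $\shm(\alpha)\ge2\htop(\alpha^t)/\|t\|$. Together with Proposition \ref{prop:upper}, this yields
\[
2H\le\shm(\alpha)\le\sht(\alpha)\le LH,
\]
and \eqref{eq:main} follows.
\end{proof}

\section{Groups of polynomial growth}\label{sect:poly}

We turn to Theorem \ref{thm:poly}. The new difficulty is that the group no longer preserves the set of measures of maximal entropy of a given element.

\subsection{Entropy of words in a nilpotent group}

We begin with a known fact about nilpotent groups, and include its proof. Write $[x,y]=x^{-1}y^{-1}xy$; iterated commutators are left-normed.

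\begin{lemma}\label{lem:nilpotent}
Let $G_0$ be a nilpotent group with a finite symmetric generating set $U\ni e$. There is an integer $K$ such that, for $n\ge1$, every element of $U^n$ is a product of at most $K$ powers $v^a$ with $v\in U$ and $0\le a\le Kn$.
\end{lemma}

\begin{proof}
We use induction on the nilpotency class $\kappa$. The abelian case is clear, and we may assume $n\ge2$. The last nontrivial term $Z$ of the lower central series is central. It is generated by the commutators $z=[v_1,\dots,v_\kappa]$ with $v_i\in U$, and commutators of length $\kappa$ are multiplicative in each entry.

By the inductive hypothesis for $G_0/Z$, an element of $U^n$ is a product of the required form times an element of $Z$ of word length $O(n)$ in $G_0$. By the standard distortion estimate \cite{Bas72}, \cite[Chapter 14]{DK18}, the latter is a product of powers of the generators $z$ with exponents $O(n^\kappa)$. Write each exponent as $\sum_{i=0}^{\kappa-1}b_in^i$ with $b_i=O(n)$, and use
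\[
z^{bn^i}=[v_1^b,v_2^n,\dots,v_{i+1}^n,v_{i+2},\dots,v_\kappa].
\]
Expanding these commutators gives a bounded number of powers, with exponents $O(n)$.
\end{proof}

The next lemma is a substitute for Hu's subadditivity of entropy for commuting maps \cite{Hu93}.

\begin{lemma}\label{lem:subadd}
Given $\kappa$ and $l$, there is $C$ with the following property. Suppose that $C^\infty$ diffeomorphisms $v_1,\dots,v_l$ of a closed manifold preserve a probability measure $\mu$ and generate a nilpotent group of class at most $\kappa$. If $w$ is a word of length $m\ge1$ in the $v_i^{\pm1}$, then
\[
h_\mu(w)\le Cm\max_ih_\mu(v_i).
\]
\end{lemma}

\begin{proof}
Regard the $v_i$ as generating an action of the free nilpotent group of class $\kappa$ on $l$ generators. Let $K=K(\kappa,l)$ be given by Lemma \ref{lem:nilpotent} for this group, and put $h=\max_ih_\mu(v_i)$. Fix $\eta,\epsilon\in(0,1)$ and an integer $J\ge1$, and let $\epsilon_0$ be as in Corollary \ref{cor:charts}. We let $n=Jq$ with $q\to\infty$; implied constants do not depend on $q$.

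Write $w^q$ as in Lemma \ref{lem:nilpotent} and repeat this expression $J$ times. We obtain a path $T$ of length at most $K^2mn$ that passes through $e,w^q,\dots,w^{Jq}$. It consists of at most $JK$ right translates of segments $\{e,v,\dots,v^a\}$, where $v$ is one of the $v_i^{\pm1}$. Let $\xi$ be a finite Borel partition into sets of diameter at most $\epsilon_0$, and let $\xi^T=\bigvee_{g\in T}g^{-1}\xi$. Since $\mu$ is invariant, each segment contributes at most $a(h+\eta)+O(1)$ to the Shannon entropy $H_\mu$. Thus
\[
H_\mu(\xi^T)\le(h+\eta)K^2mn+O(1).
\]

By Corollary \ref{cor:charts}, each atom of $\xi^T$ is covered by $O(e^{\eta K^2mn})$ maps $\sigma$ with $\|D(w^{iq}\circ\sigma)\|\le1$ for $0\le i\le J$. Let $\Lambda\ge1$ bound $\|Dw\|$. Then $\|D(w^j\circ\sigma)\|\le\Lambda^q$ for all $0\le j\le n$. Subdivide at scale $\epsilon\Lambda^{-q}$, and use the closures of the images to refine $\xi^T$. This gives a finite Borel partition $\xi_n$ such that $\xi_n(x)\subset B_w(x,n,\epsilon)$ for every $x$, and
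\[
H_\mu(\xi_n)\le(h+2\eta)K^2mn+dq\log\Lambda+O(1).
\]
By Fatou's lemma, applied along the multiples of $J$,
\[
\int\varliminf_{n\to\infty}-\frac1n\log\mu\bigl(B_w(x,n,\epsilon)\bigr)\,\rd\mu(x)
\le(h+2\eta)K^2m+\frac{d\log\Lambda}{J}.
\]
Let $\epsilon\to0$ and apply Theorem \ref{thm:BK}. Then let $J\to\infty$ and $\eta\to0$. This proves the lemma with $C=K^2$.
\end{proof}

\subsection{Invariant measures of large entropy}

By Gromov's theorem \cite{Gro81}, a group $G$ of polynomial growth has a normal nilpotent subgroup $G_0$ of finite index. We fix one, of class at most $\kappa\ge1$.

\begin{proposition}\label{prop:measure}
For every $v\in G_0$ there is $C=C(G,v)$ such that every $C^\infty$ action of $G$ on a closed manifold has an invariant probability measure $\mu$ with $h_\mu(v)\ge\htop(v)/C$.
\end{proposition}

\begin{proof}
Let $b\in G_0$ and $v_l=b^{-l}vb^l$. The commutator $[v,b,\dots,b]$ with $\kappa$ copies of $b$ is trivial. By induction on the number of copies, it is a word of length $2^\kappa$ in $v_0,\dots,v_\kappa$ and their inverses, in which $v_0^{\pm1}$ occurs exactly once. So $v$ is a word of length less than $2^\kappa$ in $v_1^{\pm1},\dots,v_\kappa^{\pm1}$. If these elements preserve $\mu$, Lemma \ref{lem:subadd} gives
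\begin{equation}\label{eq:conjugates}
h_\mu(v)\le C_3\sum_{l=1}^\kappa h_\mu(v_l)=C_3\sum_{l=1}^\kappa h_{b^l_*\mu}(v),
\qquad C_3=C_3(\kappa).
\end{equation}

Multiply the upper central series of $G_0$ by $\langle v\rangle$ and refine it. This gives a chain
\[
\langle v\rangle=N_0\triangleleft N_1\triangleleft\dots\triangleleft N_p=G_0
\]
with cyclic quotients. A measure of maximal entropy of $v$ is $N_0$-invariant. Suppose that $\mu$ is $N_i$-invariant, and write $N_{i+1}=\langle N_i,g\rangle$. The measures
\[
\nu_J=\frac1{\kappa J}\sum_{j=1}^{\kappa J}g^j_*\mu
\]
are $N_i$-invariant. The conjugates of $v$ by powers of $g$ lie in $N_i$, so \eqref{eq:conjugates} applies to $b=g,g^2,\dots,g^J$. Adding these inequalities gives
\[
Jh_\mu(v)\le C_3\kappa\sum_{j=1}^{\kappa J}h_{g^j_*\mu}(v)=C_3\kappa^2J\,h_{\nu_J}(v).
\]
Any limit point $\nu$ of $(\nu_J)$ is $N_{i+1}$-invariant, and $h_\nu(v)\ge h_\mu(v)/(C_3\kappa^2)$ by Theorem \ref{thm:newhouse}. After $p$ steps we have a $G_0$-invariant measure. Averaging it over $G/G_0$ loses at most a further factor $[G:G_0]$.
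\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Fix a finite symmetric generating set $U\ni e$ of $G_0$ and a set of coset representatives of $G_0$ in $G$. Put $h=\max_{v\in U}\htop(v)$. Every $g\in S^n$ is a representative times an element of $G_0$ of $U$-length $O(n)$. By Lemma \ref{lem:nilpotent}, $e$ is joined to $g$ by a path made of boundedly many translates of paths $\Gamma(v,a)$, with $v\in U$ and $a=O(n)$, and one path of bounded length. So there is $c=c(G,S)$ such that this path $\Gamma_g$ has length at most $cn$ and, by \eqref{eq:cyclic},
\[
\log N(\Gamma_g,\epsilon_0)\le cn(h+\eta)+O(1)
\]
for any fixed $\epsilon_0,\eta>0$, uniformly in $n$ and $g$. Apply Theorem \ref{thm:reduction} with $A=S^n$ and $T(\mathbf g)=\bigcup_i\Gamma_{g_i}$, and let $\eta\to0$. Since $\#S^n$ grows polynomially, we obtain
\begin{equation}\label{eq:polyupper}
\sht(\alpha)\le cd\,h.
\end{equation}
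If $h>0$, apply Proposition \ref{prop:measure} to an element $v\in U$ with $\htop(v)=h$, and then Lemma \ref{lem:lower} with $L=|v|_S$. This gives $\shm(\alpha)\ge h/C'$ with $C'=C'(G,S)$, and proves the inequality.

Finally, if $\sht(\alpha)>0$, then $h>0$ by \eqref{eq:polyupper}. Conversely, the definition gives $\sht(\alpha)\ge\htop(u)/|u|_S$ for every $u\ne e$.
\end{proof}

\section{Examples and sharpness of the bounds}\label{sect:examples}

In this last section we prove Theorems \ref{thm:failure} and \ref{thm:sharp}. Both examples are skew products. Their cocycles look linear to every invariant measure, but are far from linear along other orbits.

\subsection{Counting orbits in a skew product}

Let $\phi_s$ be the geodesic flow on the unit tangent bundle $Y$ of a closed hyperbolic surface. It is real-analytic, mixing for volume, and of topological entropy $1$. Let $\beta$ be an action of $\Z^k$ on a compact metric space $X$, and let $\tau\colon\Z^k\times X\to\R^m$ be a continuous cocycle. On $X\times Y^m$, with the maximum distance, consider
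\begin{equation}\label{eq:skew}
\alpha^t(x,y)=\bigl(\beta^tx,\ \phi_{\tau_1(t,x)}y_1,\dots,\phi_{\tau_m(t,x)}y_m\bigr).
\end{equation}
Let $I_i(n,x)$ be the smallest interval containing $\{\tau_i(t,x):t\in B_n\}$, and put
\[
R_n(x)=\sum_{i=1}^m|I_i(n,x)|.
\]

\begin{lemma}\label{lem:count}
Let $\eta>0$.
\begin{enumerate}[(i)]
\item There are $\epsilon,C>0$ such that, for all $n$ and $x$, the fiber over $x$ contains at least $C^{-1}e^{R_n(x)-\eta n}$ points at mutual $\varrho_{B_n}$-distance greater than $\epsilon$.
\item For every $\epsilon>0$ there are $\delta,C>0$ with the following property. If $x\in U\subset X$, the set $U$ has $\varrho_{B_n}$-diameter at most $\delta$ for $\beta$, and $|\tau(t,x')-\tau(t,x)|\le\delta$ for all $x'\in U$ and $t\in B_n$, then
\[
N(U\times Y^m,B_n,\epsilon)\le Ce^{R_n(x)+\eta n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\ge1$ bound $|\tau|$ on $S\times X$, with $S$ as in Lemma \ref{lem:depth}. By that lemma, the values $\tau_i(t,x)$, $t\in B_n$, are $K$-dense in $I_i=I_i(n,x)$, and $|I_i|\le2Kn$. Put $\eta'=\eta/(2Km)$.

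(i) The flow has entropy $1$. So there are $\epsilon',C>0$ such that, for every compact interval $I$, at least $C^{-1}e^{(1-\eta')|I|}$ points of $Y$ are $\epsilon'$-separated by the times in $I$. The maps $\phi_s$, $|s|\le K$, are equicontinuous. Hence, for $I=I_i$, these points are $\epsilon$-separated by the times $\tau_i(t,x)$, with a uniform $\epsilon>0$. Take the product over $i$.

(ii) Cover the $i$-th factor by at most $Ce^{(1+\eta')|I_i|}$ sets whose images under each $\phi_s$, $s\in I_i$, have diameter at most $\epsilon/3$. Choose $\delta\le\epsilon$ so that $\phi_s$ moves no point by more than $\epsilon/3$ when $|s|\le\delta$. The products of these sets with $U$ have $\varrho_{B_n}$-diameter at most $\epsilon$.
\end{proof}

For a linear form $\lambda$ on $\R^k$ we write $\|\lambda\|_*=\max_{\|t\|\le1}\lambda(t)$.

\subsection{A conservative counterexample in dimension five}

Let $f$ be a hyperbolic automorphism of $\T^2$ and let $u(x)=\cos2\pi x_1$. Define $u_j$, $j\in\Z$, by $u_0=0$ and $u_{j+1}=u_j+u\circ f^j$. Let $P(s)$ be the topological pressure of the potential $su$. We use the following standard facts \cite{Bow74,Bow75}, in which $\epsilon>0$ is sufficiently small.
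\begin{enumerate}[(P1)]
\item The supremum of $\sum_{x\in E}e^{su_j(x)}$ over $(j,\epsilon)$-separated sets $E$ is $e^{jP(s)+o(j)}$ as $j\to\infty$.
\item If two orbits stay $\epsilon$-close during a time interval $I$, then $\sum_{j\in I}|u(f^jx)-u(f^jx')|\le C\epsilon$, with $C$ independent of $I$ and $\epsilon$.
\item There is $K=K(\epsilon)$ such that any finitely many orbit segments, placed on time intervals separated by gaps of length $K$, are $\epsilon$-shadowed by one orbit.
\item Each $su$ has an equilibrium state, and two H\"older potentials with a common equilibrium state differ by a constant and a coboundary.
\end{enumerate}
For $0<\theta<1$, it follows that
\begin{equation}\label{eq:convex}
\Delta:=\theta P(1)+(1-\theta)P(0)-P(\theta)>0.
\end{equation}
Indeed, otherwise an equilibrium state of $\theta u$ would be one for both $u$ and $0$. Then $u$ would be cohomologous to a constant, which is impossible since $u(0)=1$ and $\int u\,\rd x=0$.

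We now choose the parameters. The norm $\|\cdot\|_*$ is differentiable almost everywhere, so it is differentiable at some form $\lambda_0$ that is injective on $\Z^k$. Its derivative there is a vector $v\in\R^k$ with $\|v\|=1$ and $\lambda_0(v)=\|\lambda_0\|_*$. The forms $\ell$ with $0<\ell(v)<\|\ell\|_*$ make up an open cone, which is nonempty because $k\ge2$. Choose such an $\ell$ with $\ell(\Z^k)=\Z$, and put
\[
a=\|\ell\|_*,\qquad\theta=\ell(v)/a\in(0,1).
\]
Let $\Delta$ be as in \eqref{eq:convex}. By differentiability, a sufficiently large positive multiple $\lambda$ of $\lambda_0$ satisfies
\begin{equation}\label{eq:dual}
\|\lambda+s\ell\|_*\le\lambda(v)+s\theta a+\tfrac12a\Delta\qquad\text{for }|s|\le1.
\end{equation}
Define an action of the form \eqref{eq:skew} on $\T^2\times Y$ by
\[
\alpha^t(x,y)=\bigl(f^{\ell(t)}x,\ \phi_{\tau(t,x)}y\bigr),\qquad\tau(t,x)=\lambda(t)+u_{\ell(t)}(x).
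\]

\begin{proof}[Proof of Theorem \ref{thm:failure}]
The action is real-analytic and preserves volume. For a nonzero $t\in\Z^k\cap\ker\ell$, we have $\alpha^t=\mathrm{id}\times\phi_{\lambda(t)}$ with $\lambda(t)\ne0$. So the action is faithful, and every invariant measurable function depends only on $x$. Since $f$ is ergodic, so is the action.

Put $q=\lfloor an\rfloor$. The set $\ell(B_n)$ lies in $[-q,q]$, and it is $O(1)$-dense there by Lemma \ref{lem:depth}. Fix $\eta>0$.

\medskip
\noindent\textbf{Step 1: Lower bound for the geometric entropy.}
Choose $t_n\in B_n$ with $t_n=nv+O(1)$, and let $p=\ell(t_n)=\theta an+O(1)$. Comparing the times $t_n$ and $-t_n$ gives
\begin{equation}\label{eq:Rlower}
R_n(x)\ge2n\lambda(v)+u_p(x)-u_{-p}(x)-O(1).
\end{equation}
Fix a small $\epsilon_1$ and let $K=K(\epsilon_1)$. On the time interval $[-p,p)$, take a $3\epsilon_1$-separated family of orbit segments realizing (P1) for $s=1$. On each of $[-q,-p-K)$ and $[p+K,q)$, take such a family for $s=0$. Shadow each triple of segments by (P3). The resulting set $E\subset\T^2$ is $\epsilon_1$-separated by the times in $[-q,q]$. Hence it is $\epsilon_2$-separated by the times in $\ell(B_n)$, for some $\epsilon_2>0$ independent of $n$. By (P2),
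\[
\sum_{x\in E}e^{u_p(x)-u_{-p}(x)}\ge\exp\Bigl(2an\bigl(\theta P(1)+(1-\theta)P(0)\bigr)-o(n)\Bigr).
\]
Apply Lemma \ref{lem:count}(i) over each point of $E$, use \eqref{eq:Rlower}, and let $\eta\to0$. We obtain
\begin{equation}\label{eq:toplower}
\sht(\alpha)\ge2\lambda(v)+2aP(\theta)+2a\Delta.
\end{equation}

\medskip
\noindent\textbf{Step 2: Upper bound for invariant measures.}
Let $X_n$ be the closed set of those $x\in\T^2$ for which there is a drift $s\in[-1,1]$ with
\[
|u_j(x)-js|\le\eta n\qquad\text{for all }|j|\le q.
\]
Let $\mu$ be $\alpha$-invariant. Its projection to $\T^2$ is $f$-invariant. The forward and backward Birkhoff averages of $u$ converge to the same limit almost everywhere, so $\mu(X_n\times Y)\to1$.

Let $x\in X_n$ have drift $s$. Then $|\tau(t,x)|\le n\|\lambda+s\ell\|_*+\eta n$ for $t\in B_n$. Also $2ans\le u_q(x)-u_{-q}(x)+2\eta n+2$. So \eqref{eq:dual} gives
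\begin{equation}\label{eq:Rupper}
R_n(x)\le n\bigl(2\lambda(v)+a\Delta+4\eta\bigr)+\theta\bigl(u_q(x)-u_{-q}(x)\bigr)+2.
\end{equation}
Fix $\epsilon>0$. Let $E\subset X_n$ be a maximal set that is $\delta'$-separated by the times in $[-q,q]$. The corresponding Bowen balls of radius $\delta'$ cover $X_n$. By (P2), they satisfy the hypothesis of Lemma \ref{lem:count}(ii) if $\delta'$ is small, independently of $n$. Therefore
\[
N(X_n\times Y,B_n,\epsilon)\le C\sum_{x\in E}e^{R_n(x)+\eta n}
\le\exp\Bigl(n\bigl(2\lambda(v)+2aP(\theta)+a\Delta+5\eta\bigr)+o(n)\Bigr),
\]
by \eqref{eq:Rupper} and (P1). Letting $\eta\to0$, we get $\sh_\mu(\alpha)\le2\lambda(v)+2aP(\theta)+a\Delta$. Comparison with \eqref{eq:toplower} gives $\sht(\alpha)-\shm(\alpha)\ge a\Delta>0$.
\end{proof}

\subsection{The order of the constant}

The second example uses $m$ functions with disjoint supports. Their oscillations add up, while their gradients do not.

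Write points of $\R^{k+1}$ as $w=(x,z)$ with $x\in\R^k$, and put $\|w\|=\max\{\|x\|,|z|\}$. Let
\[
W=(\R^{k+1}\setminus\{0\})/(w\sim2w).
\]
This is a closed analytic manifold, diffeomorphic to the product of a $k$-sphere and a circle.

\begin{lemma}\label{lem:bumps}
Let $m\ge1$ and $r=\frac14m^{-1/k}$. There are a closed ball $K_0\subset\R^k\setminus\{0\}$ of radius $1$ and real-analytic functions $\Phi_1,\dots,\Phi_m$ on $\R^{k+1}\setminus\{0\}$, with $\Phi_i(2w)=2\Phi_i(w)$, such that
\begin{enumerate}[(1)]
\item $\sum_i\|\partial_x\Phi_i(x,0)\|_*<1$ for every $x\ne0$;
\item $|\Phi_i(w)|<\|w\|/m$ for every $w\ne0$ and every $i$;
\item the oscillation of each $\Phi_i(\cdot,0)$ on $K_0$ is greater than $r/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_0$ have center $x_0$ with $\|x_0\|=m+3$. The sets $2^jK_0$, $j\in\Z$, are pairwise disjoint. Comparing volumes, a maximal set of points at mutual distance at least $2r$ in the ball of radius $1/2$ about $x_0$ has at least $(4r)^{-k}=m$ points. So $K_0$ contains $m$ disjoint open balls of radius $r$, with centers $x_i$. Smoothing the function $\frac34\max\{0,\frac9{10}r-\|x-x_i\|\}$ gives a smooth function $b_i$ supported in the $i$-th ball, with
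\[
0\le b_i\le r,\qquad\|Db_i\|_*\le\tfrac34,\qquad b_i(x_i)>r/2.
\]
Let $\chi\colon\R\to[0,1]$ be smooth, supported in $[-1,1]$, with $\chi(0)=1$. The functions
\[
\Phi_i(x,z)=\sum_{j\in\Z}2^j\,b_i(2^{-j}x)\,\chi(2^{-j}z)
\]
are smooth away from the origin and have all the required properties except analyticity. Dividing them by the Euclidean norm of $w$ gives smooth functions on $W$, on which (1)--(3) are $C^1$-open conditions. Analytic functions are $C^1$-dense on $W$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $m=\lfloor(d-k-1)/3\rfloor$. Since $d\ge2k+6$, we have $m\ge d/6$. For $t\in\R^k$ put
\[
\beta^t(x,z)=(x+zt,z),\qquad\tau_i(t,w)=\int_0^1\partial_x\Phi_i(\beta^{st}w)\,t\,\rd s.
\]
These formulas define an analytic action on $W$ and an analytic cocycle over it. Explicitly,
\begin{equation}\label{eq:cocycle}
\tau_i(t,w)=\frac{\Phi_i(x+zt,z)-\Phi_i(x,z)}{z}\quad(z\ne0),
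\qquad\tau_i(t,w)=\partial_x\Phi_i(x,0)\,t\quad(z=0).
\end{equation}
Let $\alpha$ be the skew product \eqref{eq:skew} on $W\times Y^m$. This manifold has dimension $k+1+3m\le d$. To reach dimension $d$, multiply by a torus with the trivial action; this affects none of the estimates below.

\medskip
\noindent\textbf{Step 1: The geometric entropy is large.}
Let $w_n=(x_0,1/n)$, where $x_0$ is the center of $K_0$. By \eqref{eq:cocycle},
\[
\tau_i(t,w_n)=n\Phi_i(x_0+t/n,1/n)-n\Phi_i(x_0,1/n).
\]
The points $x_0+t/n$, $t\in B_n$, become dense in $K_0$. So (3) gives $R_n(w_n)\ge nmr/2$ for large $n$. By Lemma \ref{lem:count}(i),
\[
\sht(\alpha)\ge\frac{mr}2=\frac18\,m^{1-1/k}\ge\frac1{48}\,d^{1-1/k}.
\]

\medskip
\noindent\textbf{Step 2: A countable cover by sets of small entropy.}
The compact sets
\[
W_0=\{z=0\},\qquad W_j=\{\|x\|\le j|z|\}\quad(j\ge1)
\]
cover $W$. On $W_j$ we have $R_n\le2(n+j)$. For $j=0$ this follows from (1) and \eqref{eq:cocycle}. For $j\ge1$ and $t\in B_n$, condition (2) gives $|\Phi_i(x+zt,z)|/|z|\le(n+j)/m$, and the bound follows again from \eqref{eq:cocycle}.

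For $\|t\|\le n$, the linear maps $\beta^{\pm t}$ have norm $O(n)$. Hence $\beta^t$ is $O(n^2)$-Lipschitz on $W$, and $\tau(t,\cdot)$ is $O(n^3)$-Lipschitz. So $W_j$ is covered by polynomially many balls centered in $W_j$ that satisfy the hypothesis of Lemma \ref{lem:count}(ii). Writing $M_j=W_j\times Y^m$, we conclude that
\begin{equation}\label{eq:small}
\sh(\alpha,M_j)\le2\qquad\text{for every }j\ge0.
\end{equation}

\medskip
\noindent\textbf{Step 3: The nonwandering set and the measures.}
On $\{z\ne0\}$, the map $\alpha^t$ translates the continuous function $x/z$ by $t$. Thus $\Omega\subset M_0$, and $\sh(\alpha,\Omega)\le2$.

Let $\mu$ be any Borel probability measure. Since $\mu(M_0\cup M_j)\to1$, \eqref{eq:small} gives $\sh_\mu(\alpha)\le2$. Finally, fix $j$, $\epsilon$ and $\eta>0$. For large $n$, cover $M_j$ by at most $e^{(2+\eta)n}$ closed sets of $\varrho_{B_n}$-diameter at most $\epsilon$. Those of measure less than $e^{-(2+2\eta)n}$ have total measure at most $e^{-\eta n}$. By the Borel--Cantelli lemma, for $\mu$-almost every point of $M_j$ and all large $n$, the closed $\varrho_{B_n}$-ball of radius $\epsilon$ about that point has measure at least $e^{-(2+2\eta)n}$. Letting $\epsilon$ and $\eta$ tend to $0$ along sequences, we get $\overline{\sh}_\mu(\alpha,\cdot)\le2$ almost everywhere.
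\end{proof}

\end{document}
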